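\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\diam}{diam}

\title{Exact Birkhoff spectra for Markov interval maps\\ with countably many branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

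\begin{document}
\maketitle

\begin{abstract}
We consider level sets of countably many Birkhoff averages for an expanding interval map coded by a topologically mixing countable Markov shift. We prove an exact conditional variational principle for the Hausdorff dimension of their recurrent part. Formulae of this kind were known when the derivative tends to infinity and the functions are bounded, and when the derivative and the functions have finite limits at infinity. We make no assumption on the behaviour of either at infinity. We also show that no formula in terms of invariant measures can hold on the transient part, by determining all transient spectra of bounded functions. They are exactly the upper semianalytic functions with bounded domain, and they all occur for a single map of constant slope two.
\end{abstract}

\section{Introduction}

Let $T$ be an expanding interval map and let $\phi$ be a function on its repeller. A basic problem of multifractal analysis is to find the Hausdorff dimension of the set of points $x$ for which
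\[\frac1n\sum_{j=0}^{n-1}\phi(T^jx)\longrightarrow\gamma .\]
For a mixing Markov map with finitely many branches and a continuous $\phi$, the answer is the largest ratio $h_\mu/\lambda_\mu$ of entropy to Lyapunov exponent among the invariant probability measures with $\int\phi\dd\mu=\gamma$. Several functions can be treated at once in the same way. This goes back to the work of Besicovitch \cite{Bes34} and Eggleston \cite{Egg49} on digit frequencies; see \cite{FFW01} and \cite{BS01}.

With countably many branches, a level set of positive dimension may carry no invariant measure, as Fan, Liao and Ma found for continued fractions \cite{FLM10}. For maps coded by the full shift, Fan, Jordan, Liao and Rams \cite{FJLR15} gave two formulae. The first is approximate: the constraints are imposed on finitely many functions and up to an error, and then limits are taken. The second is exact, and requires the functions to be bounded. Jaerisch and Takahasi \cite{JT21} treated non-uniformly expanding maps with finitely irreducible coding. Exact results for a single, possibly unbounded, function were obtained in \cite{IJ15} and, for general mixing codings and interior values of $\gamma$, in \cite{IJT17}.

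The closest work to ours is that of Rush \cite{Rus23}. He extended the approximate formula to the recurrent set of any topologically mixing coding, and proved exact formulae in two cases. In the first, $|T'|$ tends to infinity along the branches and the functions are bounded. In the second, $|T'|$ has a finite limit and the functions vanish at infinity. This leaves two questions: what is the exact formula in general, and can the restriction to recurrent points be removed?

We answer both. Theorem \ref{theo:general} is an exact formula for all the maps and functions covered by the approximate one. For functions bounded on one side, Theorem \ref{theo:ratio} puts it in the form of a supremum of ratios
\[\frac{h_\mu+h}{\lambda_\mu+\ell},\]
where $\mu$ is an invariant sub-probability measure and $h$ and $\ell$ are the entropy and expansion carried by mass which escapes to infinity. Both exact formulae of Rush are special cases. For unbounded functions we obtain new formulae even on the full shift.

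On the transient set, Iommi, Jordan and Todd \cite{IJT17} showed by an example that the conditional variational principle can fail and that the spectrum can be discontinuous. Theorem \ref{theo:transient} shows that the transient spectrum is subject to no constraint other than measurability, even when the map and the integrals with respect to all invariant measures are fixed. So the answer to the second question is negative in general. It is positive when the coding has big images.

Our methods build on the study of escape of mass by Iommi, Todd and Velozo \cite{IV21}, \cite{ITV22}, and on the pressure at infinity of R\"uhr and Sarig \cite{RS22} and Velozo \cite{Vel24}. Legendre transforms of the pressure at infinity also appear, as large deviation rates, in \cite{IJV26}. The construction of subsets of large dimension is taken from \cite{Rus23}.

\section{Setting and Results}

Our setting is that of \cite[Section 2]{Rus23}. The intervals $I_a\subset[0,1]$, $a\in\N$, are disjoint and $\bigcup I_a=\bigcup\overline{I_a}$. The restriction of $T$ to $I_a$ extends to a $C^1$ diffeomorphism near $\overline{I_a}$, with $T(I_a)\subset[0,1]$ and $|T'|\ge\zeta>1$. The interior of $T(I_a)$ either contains or misses the interior of $I_b$, and in the first case the transition $a\to b$ is allowed. The resulting countable Markov shift $(\Sigma,\sigma)$ is assumed to be topologically mixing. The oscillation of $\log|T'|$ on the basic intervals of level $n$ is assumed to be uniformly bounded and to tend to zero uniformly as $n\to\infty$.

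Let $\Pi:\Sigma\to[0,1]$ be the coding map and let $E$ be the countable set of points with more than one coding. We assume that $E$ contains no periodic point, and that endpoints are assigned so that $T\Pi=\Pi\sigma$ outside $\Pi^{-1}E$. We discard the countable set $\bigcup_{n\geq0} T^{-n}E$ and regard functions and measures as living on $\Sigma$.

For $f:\Sigma\to\R$, let $\var_nf$ be the supremum of its oscillations on cylinders of length $n$, and let $S_nf=\sum_{j<n}f\circ\sigma^j$. Let $\cU$ be the space of functions with $\var_1f<\infty$ and $\var_nf\to0$. These need not be bounded. We write $\psi\in\cU$ for the function corresponding to $\log|T'|$, and $\chi=\log\zeta$, so that $\psi\ge\chi>0$.

Fix a sequence $\phi=(\phi_i)_{i\in\N}$ in $\cU$. For $\gamma\in\R^\N$ and $\Omega\subset\Sigma$ put
\[\Lambda_\Omega(\gamma)=\{\Pi\omega:\ \omega\in\Omega,\ \tfrac1nS_n\phi_i(\omega)\to\gamma_i\text{ for all }i\},\qquad\Lambda(\gamma)=\Lambda_\Sigma(\gamma).\]
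The \emph{recurrent set} $\cR$ consists of the sequences in which some symbol occurs infinitely often. Its complement $\cT$ is the \emph{transient set}.

For a finite invariant measure $\mu$ we write $|\mu|=\mu(\Sigma)$ and $\lambda_\mu=\int\psi\dd\mu$. Entropy is extended homogeneously, by $h_\mu=|\mu|h_{\mu/|\mu|}$ and $h_0=0$. Let $\cM$ be the set of invariant measures with $|\mu|\le1$ and $\lambda_\mu<\infty$. Let $\cK$ be the cone of finite invariant measures supported on finitely many symbols, and let $\cK_1$ be the set of probability measures in $\cK$. Finally, let $Z$ be the closure in $\R^\N$ of $\{\int\phi\dd\nu:\nu\in\cK_1\}$.

Put $B_k=[1]\cup\dots\cup[k]$. The \emph{pressure} and the \emph{pressure at infinity} of $f\in\cU$ are
\[P(f)=\sup_{\nu\in\cK_1}\Big(h_\nu+\int f\dd\nu\Big),\qquad P_\infty(f)=\inf_{k\in\N}P(f-k1_{B_k}).\]
Throughout, $q$ denotes a finitely supported real sequence, and $\langle q,\phi\rangle=\sum q_i\phi_i$. Let
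\[s_\infty=\inf\{t\ge0:P(-t\psi)<\infty\},\qquad s_\infty(\phi)=\inf\{t\ge0:P(\langle q,\phi\rangle-t\psi)<\infty\text{ for some }q\}.\]
These two numbers agree when the $\phi_i$ are bounded.

Rush proved \cite[Theorem 2.2]{Rus23} that if $\inf_{[a]}\psi\to\infty$ as $a\to\infty$ and the $\phi_i$ are bounded, then for $\gamma\in Z$
\begin{equation}\label{eqn:classical}
\dim\Lambda_\cR(\gamma)=\max\Big\{s_\infty,\ \sup\Big\{\frac{h_\mu}{\lambda_\mu}:\mu\in\cM,\ |\mu|=1,\ \int\phi\dd\mu=\gamma\Big\}\Big\}.
\end{equation}
Here and below, an empty supremum of ratios is zero. He also proved \cite[Theorem 2.4]{Rus23} that if $\psi-L$ and the $\phi_i$ belong to a certain class of functions vanishing at infinity, then
\begin{equation}\label{eqn:rush}
\dim\Lambda_\cR(\gamma)=\sup\Big\{\frac{h_\mu+(1-|\mu|)\delta_\infty}{\lambda_\mu+(1-|\mu|)L}:\mu\in\cM,\ \int\phi\dd\mu=\gamma\Big\},
\end{equation}
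where $\delta_\infty=P_\infty(0)$ is the entropy at infinity \cite[Theorem 1.4]{ITV22}.

To state the general formula we must average functions which may not be integrable. Let $\tau_k$ be the first return time to $B_k$. For $\mu\in\cM$ and $f\in\cU$ with $P(f)<\infty$, put
\[\mu(f)=\liminf_{k\to\infty}\int_{B_k}S_{\tau_k}f\dd\mu .\]
We shall see that this is well defined in $[-\infty,\infty)$. By Kac's formula it equals $\int f\dd\mu$ whenever $f\in L^1(\mu)$. The \emph{free energy} of $\mu$ is
\[\cF_\mu(f)=h_\mu+\mu(f)+(1-|\mu|)P_\infty(f),\]
where the last term is zero if $|\mu|=1$. With $f_{q,t}=\langle q,\phi-\gamma\rangle-t\psi$, define
\[d(\mu,\gamma)=\inf\{t\ge0:\ P(f_{q,t})<\infty\text{ and }\cF_\mu(f_{q,t})<0\text{ for some }q\}.\]

\begin{theo}\label{theo:general}
Let $(\phi_i)_{i\in\N}$ be any sequence in $\cU$. If $\gamma\notin Z$, then $\Lambda_\cR(\gamma)=\emptyset$. If $\gamma\in Z$, then
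\[\dim\Lambda_\cR(\gamma)=\max_{\mu\in\cM}d(\mu,\gamma),\]
and the maximum is attained.
\end{theo}

The multipliers $q$ can be eliminated if each function is controlled on one side:
\begin{equation}\label{eqn:oneside}
\text{for each $i$ there is $C_i$ such that }\phi_i\ge-C_i\psi\ \text{ or }\ \phi_i\le C_i\psi .
\end{equation}
This holds whenever each $\phi_i$ is bounded above or bounded below. Let $\cB\subset\R\times\R^\N\times\R\times\R$ be the set of all limits
\[(m,\beta,h,\ell)=\lim_{j\to\infty}\Big(|\eta_j|,\int\phi\dd\eta_j,\ h_{\eta_j},\ \lambda_{\eta_j}\Big),\qquad\eta_j\in\cK,\quad\eta_j[a]\to0\text{ for all }a .\]
The cone $\cB$ records what can be carried to infinity. It does not depend on $\gamma$, nor on the values of $\phi$ and $\psi$ on any finite set of branches.

\begin{theo}\label{theo:ratio}
Suppose that \eqref{eqn:oneside} holds and let $\gamma\in Z$. Then
\[\dim\Lambda_\cR(\gamma)=\max\Big\{s_\infty(\phi),\ \sup\frac{h_\mu+h}{\lambda_\mu+\ell}\Big\},\]
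where the supremum is over the $\mu\in\cM$ which integrate every $\phi_i$ and the $(m,\beta,h,\ell)\in\cB$ such that
\[|\mu|+m=1,\qquad\int\phi\dd\mu+\beta=\gamma .\]
The supremum is attained if it exceeds $s_\infty(\phi)$.
\end{theo}

Condition \eqref{eqn:oneside} cannot be omitted from this form of the result (Remark \ref{rem:sharp}).

\begin{remark}\label{rem:BI}
Let $\cR^*\supset\cR$ be the set of $\omega$ for which there is a symbol $b$ such that $\omega_n\to b$ is allowed for infinitely many $n$. We prove both theorems for $\cR^*$ as well as for $\cR$. Suppose that $\Sigma$ has \emph{big images}, meaning that some finite set of symbols contains a follower of every symbol. Then $\cR^*=\Sigma$, and the theorems hold for the whole level set $\Lambda(\gamma)$.
\end{remark}

Our last theorem concerns a single function, so that $\gamma\in\R$. In it we use the convention $\dim\emptyset=-\infty$. A function $F:\R\to\{-\infty\}\cup[0,1]$ is \emph{upper semianalytic} if $\{F>t\}$ is an analytic (Souslin) set for every $t\in\R$. Its \emph{domain} is $\{F\ge0\}$.

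\begin{theo}\label{theo:transient}
\emph{(a)} For every $T$ and every bounded $\phi\in\cU$, the function $\gamma\mapsto\dim\Lambda_\cT(\gamma)$ is upper semianalytic with bounded domain.

\emph{(b)} There is a map $T$, with $T'\equiv2$ and with at most three followers for each symbol, which has the following property. For every upper semianalytic $F$ with bounded domain there is a bounded function $\phi$, constant on each $I_a$, such that $\int\phi\dd\mu=0$ for every invariant probability measure $\mu$ and
\[\dim\Lambda_\cT(\gamma)=F(\gamma)\quad\text{for all }\gamma\in\R .\]
Moreover, $\dim\Lambda(\gamma)=F(\gamma)$ for all $\gamma\ne0$.
\end{theo}

Thus the numbers $h_\mu$, $\lambda_\mu$ and $\int\phi\dd\mu$ can be fixed for all $\mu$ while the spectrum of the whole repeller remains arbitrary away from $0$. For example, the set of $\gamma$ with $\Lambda(\gamma)\ne\emptyset$ need not be Borel.

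Section \ref{sec:prelim} contains the preliminary lemmas. In Section \ref{sec:usc} we prove upper semi-continuity of the free energy for the potentials $f_{q,t}$, which need not be bounded above. The three theorems are proved in Sections \ref{sec:general}, \ref{sec:ratio} and \ref{sec:transient}. In Section \ref{sec:app} we evaluate the formulae in several cases, and determine exactly which maps satisfy \eqref{eqn:classical} for all bounded functions.

\section{Preliminary definitions and lemmas}\label{sec:prelim}

\subsection{Distortion and dimension}

For $f\in\cU$ put $V_n(f)=\sum_{j=1}^n\var_jf$. Then $V_n(f)=o(n)$, and $S_nf$ oscillates by at most $V_n(f)$ on each cylinder of length $n$. Also, $f$ is bounded on each $B_k$. We quote three facts from \cite{Rus23}: see there the proof of Lemma 3.3, Lemma 3.4 with Remark 3.5, and Lemma 6.4, respectively.

\begin{lemma}\label{lem:quoted}
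\emph{(a)} There is a sequence $\kappa_n=o(n)$ such that $\diam\Pi[\omega_1\dots\omega_n]\le\exp(-S_n\psi(\omega)+\kappa_n)$ for all $\omega\in\Sigma$ and all $n$.

\emph{(b)} Every finite invariant measure satisfies $h_\mu\le\lambda_\mu$. In particular, $P(-\psi)\le0$.

\emph{(c)} If $\nu_j\in\cK_1$ and $\int\phi_i\dd\nu_j\to\gamma_i$ for all $i$, then $\dim\Lambda_\cR(\gamma)\ge\limsup_jh_{\nu_j}/\lambda_{\nu_j}$.
\end{lemma}

We also use Kac's formula in the following form. If $\tau$ is the first return time to $A$, and $\mu_A$ is the restriction of $\mu$ to the invariant set of points which visit $A$ infinitely often, then $\int_AS_\tau g\dd\mu=\int g\dd\mu_A$ for non-negative or integrable $g$.

\subsection{Sums over paths}

A \emph{path from $a$ to $b$} is an admissible word $w=w_1\dots w_{n+1}$ with $n\ge1$, $w_1=a$ and $w_{n+1}=b$. We write
\[|w|=n,\qquad f(w)=\sup_{[w]}S_nf,\qquad\psi_*(w)=\inf_{[w]}S_n\psi .\]
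The next lemma is standard.

\begin{lemma}\label{lem:paths}
If $f\in\cU$ and $P(f)<p$, then for all symbols $a$ and $b$,
\[\sum_{w\text{ from }a\text{ to }b}e^{f(w)-p|w|}<\infty .\]
\end{lemma}

\begin{proof}
Take a finite non-empty set $W$ of paths from $a$ to $a$ with $|w|=n$. Concatenate its members independently, with probabilities proportional to $e^{f(w)}$, and average the first $n$ shifts of the resulting measure. This gives $\nu\in\cK_1$ with
\[nP(f)\ge n\Big(h_\nu+\int f\dd\nu\Big)\ge\log\sum_{w\in W}e^{f(w)}-V_n(f).\]
So the sum of $e^{f(w)}$ over all paths from $a$ to $a$ with $|w|=n$ is at most $e^{nP(f)+o(n)}$. Appending a fixed path from $b$ to $a$ changes $f(w)$ by at most $V_n(f)+O(1)$. Hence the same bound holds for paths from $a$ to $b$.
\end{proof}

In particular, if $P(f)<p$, then $S_{\tau_k}f-p\tau_k$ is bounded above on the returning points of $B_k$. The integrals defining $\mu(f)$ therefore exist in $[-\infty,\infty)$. Taking $f=-\psi$ and $p=1$ gives
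\begin{equation}\label{eqn:psisum}
\sum_{w\text{ from }a\text{ to }b}e^{-\psi_*(w)-|w|}<\infty .
\end{equation}
Since $|w|\le\psi_*(w)/\chi$, it follows that for each $R$ only finitely many paths from $a$ to $b$ have $\psi_*(w)\le R$.

\subsection{Convergence on cylinders}

We say that $\nu_j\to\mu$ \emph{on cylinders} if $\nu_j[v]\to\mu[v]$ for every word $v$. Compactness results of the following type appear in \cite{IV21} and \cite{Vel24}.

\begin{lemma}\label{lem:compact}
Let $\nu_j\in\cK_1$ satisfy $\lambda_{\nu_j}\le C$. Then a subsequence converges on cylinders to some $\mu\in\cM$. Along this subsequence, $\int g\dd\mu\le\liminf_j\int g\dd\nu_j$ for every non-negative $g\in\cU$.
\end{lemma}

\begin{proof}
Pass to a subsequence such that $m(v)=\lim_j\nu_j[v]$ exists for every word $v$. Fix a word $v$ with $n$ letters and let $\tau$ be the first return time to $[v]$. By Kac's formula, the points of $[v]$ with $S_\tau\psi>R$ have $\nu_j$-measure at most $C/R$. For the other returning points, the path $\omega_1\dots\omega_{\tau+1}$ belongs to a finite list, by \eqref{eqn:psisum}, and $\sigma^\tau\omega\in[v]$. So the letters $\omega_1,\dots,\omega_{\tau+n}$ are at most some $k=k(v,R)$. Using Kac's formula again for the second sum, we obtain
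\[\sum_{b>k}\nu_j[vb]\le\frac CR,\qquad\sum_{b>k}\nu_j[bv]=\nu_j\{\omega\in[v]:\omega_\tau>k\}\le\frac CR .\]
Hence $m(v)=\sum_bm(vb)=\sum_bm(bv)$. By Kolmogorov's theorem, $m$ defines an invariant measure $\mu$, and $|\mu|\le1$.

If $g\ge0$, Fatou's lemma gives $\sum_v\mu[v]\inf_{[v]}g\le\liminf_j\int g\dd\nu_j$, where $v$ runs over the words with $n$ letters. Letting $n\to\infty$ proves the last assertion. Taking $g=\psi$ shows that $\mu\in\cM$.
\end{proof}

\section{Upper semi-continuity of the free energy}\label{sec:usc}

\begin{prop}\label{prop:usc}
Let $f\in\cU$ satisfy $P(f)<\infty$, and let $\mu\in\cM$.

\emph{(a)} We have $h_\mu+\mu(f)\le|\mu|P(f)$. Consequently $\cF_\mu(f)\le P(f)$.

\emph{(b)} If $\nu_j\in\cK_1$ and $\nu_j\to\mu$ on cylinders, then
\[\limsup_{j\to\infty}\Big(h_{\nu_j}+\int f\dd\nu_j\Big)\le\cF_\mu(f).\]
\end{prop}

For $f=0$, part (b) is due to Iommi, Todd and Velozo \cite{ITV22}. Velozo \cite[Theorem 1.3]{Vel24} extended it to potentials which are bounded above and satisfy a further finiteness condition on the pressure. Our potentials may be unbounded in both directions, and need not be integrable with respect to $\mu$, so we give a direct proof. The idea is to write the free energy as a series over excursions from $B_k$. Its terms are dominated, independently of the measure, by means of the inequality
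\begin{equation}\label{eqn:young}
x(c-\log x)\le e^{c}\qquad(x\ge0,\ c\in\R).
\end{equation}

Fix $k\in\N$ and $p\in\R$. Let $\mu^k$ be the restriction of $\mu$ to the points which visit $B_k$ infinitely often. Let $\cE_N$ be the set of paths which begin and end in $\{1,\dots,k\}$ and have exactly $N+1$ letters in this set, counted with multiplicity. Put
\begin{align*}
\Delta_k(\mu)&=h_{\mu^k}+\int_{B_k}S_{\tau_k}f\dd\mu-p|\mu^k|,\\
Q_N(\mu)&=\frac1N\sum_{w\in\cE_N}\mu[w]\big(f(w)-p|w|-\log\mu[w]\big).
\end{align*}

\begin{lemma}\label{lem:induced}
For every $\mu\in\cM$ we have $\Delta_k(\mu)=\inf_NQ_N(\mu)=\lim_NQ_N(\mu)$.
\end{lemma}

\begin{proof}
Write $B=B_k$ and $\tau=\tau_k$. We may assume that $\mu(B)>0$. The first return map preserves $\mu|_B$. The cylinders of $\cE_1$ form a generating partition for it, modulo null sets, and the $N$-fold refinement of this partition is given by $\cE_N$. By Kac's formula,
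\[\sum_{w\in\cE_N}\mu[w]\,|w|=N|\mu^k| .\]

Let $H_N=-\sum_{w\in\cE_N}\mu[w]\log\mu[w]$. Applying \eqref{eqn:young} with $c=-\psi_*(w)-|w|$, and then \eqref{eqn:psisum} and Kac's formula, gives
\[H_1\le\sum_{w\in\cE_1}e^{-\psi_*(w)-|w|}+\lambda_\mu+|\mu|<\infty .\]
If $\bar H_N$ denotes the entropy of the same partition for $\mu|_B/\mu(B)$, then $H_N=\mu(B)\bar H_N-\mu(B)\log\mu(B)$, and $\mu(B)\le1$. The Kolmogorov--Sinai theorem and Abramov's formula therefore give $H_N/N\ge h_{\mu^k}$ and $H_N/N\to h_{\mu^k}$.

Finally, given $\eps>0$, choose $C_\eps$ with $V_n(f)\le\eps n+C_\eps$ for all $n$. The positive part of $S_\tau f$ is integrable on $B$, so invariance under the first return map gives
\[\int_BS_\tau f\dd\mu\le\frac1N\sum_{w\in\cE_N}\mu[w]f(w)\le\int_BS_\tau f\dd\mu+\eps+\frac{C_\eps}N .\]
Adding the three contributions proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:usc}]
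By Poincar\'e recurrence, $\mu^k$ increases to $\mu$. Also $0\le h_\mu-h_{\mu^k}=h_{\mu-\mu^k}\le\lambda_{\mu-\mu^k}\to0$. Hence
\begin{equation}\label{eqn:klimit}
\liminf_{k\to\infty}\Delta_k(\mu)=h_\mu+\mu(f)-p|\mu| .
\end{equation}

(a) Take $p>P(f)$. By \eqref{eqn:young}, $NQ_N(\mu)$ is at most the sum of $e^{f(w)-p|w|}$ over all paths which begin and end in $\{1,\dots,k\}$. This sum is finite by Lemma \ref{lem:paths} and does not depend on $N$. So $\Delta_k(\mu)\le0$. Now use \eqref{eqn:klimit} and let $p\downarrow P(f)$.

(b) Take $p>P_\infty(f)$, and let $k$ be so large that $P(f-k1_{B_k})<p$. The measure $\rho=\nu_j-\nu_j^k$ lies in $\cK$ and gives no mass to $B_k$, so $h_\rho+\int f\dd\rho\le p|\rho|$. By Lemma \ref{lem:induced}, for every $N$,
\[h_{\nu_j}+\int f\dd\nu_j-p\le\Delta_k(\nu_j)\le Q_N(\nu_j).\]
Each term of the series $NQ_N(\nu_j)$ converges to the corresponding term of $NQ_N(\mu)$, and is at most $e^{f(w)-p|w|}$ by \eqref{eqn:young}. For $w\in\cE_N$ we have $(f-k1_{B_k})(w)=f(w)-kN$. So these upper bounds are summable over $\cE_N$, by Lemma \ref{lem:paths} applied to $f-k1_{B_k}$. Fatou's lemma gives $\limsup_jQ_N(\nu_j)\le Q_N(\mu)$. Letting $N\to\infty$ and then using \eqref{eqn:klimit}, we find
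\[\limsup_{j\to\infty}\Big(h_{\nu_j}+\int f\dd\nu_j\Big)\le h_\mu+\mu(f)+(1-|\mu|)p .\]
It remains to let $p\downarrow P_\infty(f)$.
\end{proof}

\section{Proof of Theorem \ref{theo:general}}\label{sec:general}

We first identify the dimension with
\[D=D(\gamma)=\inf\{t\ge0:P(f_{q,t})<0\text{ for some }q\}.\]
Note that $s_\infty(\phi)\le D\le1$. For one locally H\"older function and interior $\gamma$, such a description is given in \cite{IJT17}, following \cite{BS01}.

\subsection{Upper bound}

\begin{prop}\label{prop:upper}
If $\Lambda_{\cR^*}(\gamma)\ne\emptyset$, then $\gamma\in Z$ and $\dim\Lambda_{\cR^*}(\gamma)\le D$.
\end{prop}

\begin{proof}
Fix symbols $a$ and $b$. Consider $\omega\in[a]$ with Birkhoff limits $\gamma$ such that $w=\omega_1\dots\omega_nb$ is a path for infinitely many $n$. Append to $w$ a fixed path from $b$ to $a$. The measure on the resulting periodic orbit gives $\phi_i$ the integral $(S_n\phi_i(\omega)+o(n))/(n+O(1))$, which tends to $\gamma_i$. So $\gamma\in Z$.

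Now suppose that $t>0$ and $P(f_{q,t})<-\eps<0$. Write $U_w=\Pi[w_1\dots w_{|w|}]$. Since $S_n\langle q,\phi-\gamma\rangle(\omega)=o(n)$, Lemma \ref{lem:quoted}(a) shows that the above paths eventually satisfy
\begin{equation}\label{eqn:cover}
(\diam U_w)^t\le\exp\big(f_{q,t}(w)+\eps|w|\big).
\end{equation}
Thus $\Pi\omega$ belongs to $U_w$ for infinitely many paths $w$ from $a$ to $b$ which satisfy \eqref{eqn:cover}. By Lemma \ref{lem:paths}, the sum of $(\diam U_w)^t$ over all such paths is finite. So these points form a set of zero $t$-dimensional Hausdorff measure. Take the union over $a$ and $b$.
\end{proof}

\subsection{Lower bound}

\begin{prop}\label{prop:lower}
Let $\gamma\in Z$. Then $\dim\Lambda_\cR(\gamma)=\dim\Lambda_{\cR^*}(\gamma)=D$, and there are $\nu_j\in\cK_1$ with
\begin{equation}\label{eqn:maximising}
\int\phi_i\dd\nu_j\to\gamma_i\ \text{ for all }i,\qquad\frac{h_{\nu_j}}{\lambda_{\nu_j}}\to D .
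\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lem:quoted}(c) and Proposition \ref{prop:upper}, it suffices to find $\nu_j$ with $\int\phi\dd\nu_j\to\gamma$ and $\liminf_jh_{\nu_j}/\lambda_{\nu_j}\ge D$. This is immediate if $D=0$. Otherwise, let $0\le t<D$ and $k\in\N$, and consider the convex set
\[K=\Big\{\Big(\int\phi_1\dd\nu,\dots,\int\phi_k\dd\nu,\ y\Big):\nu\in\cK_1,\ y\le h_\nu-t\lambda_\nu\Big\}.\]
Suppose that $(\gamma_1,\dots,\gamma_k,0)\notin\overline K$. Then there are $q\in\R^k$, $\theta\in\R$ and $c>0$ such that $\langle q,x-\gamma\rangle+\theta y\le-c$ for all $(x,y)\in K$. We have $\theta\ge0$ because $y$ is unbounded below, and $\theta\ne0$ because $\gamma\in Z$. Hence $P(f_{q/\theta,t})<0$, contrary to $t<D$.

So for each $\eps>0$ there is $\nu\in\cK_1$ whose first $k$ integrals are within $\eps$ of $\gamma_1,\dots,\gamma_k$, and for which $h_\nu-t\lambda_\nu>-\eps$. This last inequality gives $h_\nu/\lambda_\nu>t-\eps/\chi$. Now let $k\to\infty$, $\eps\to0$ and $t\uparrow D$.
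\end{proof}

\begin{lemma}\label{lem:limit}
If $\gamma\in Z$ and $D>s_\infty(\phi)$, then the measures in \eqref{eqn:maximising} can be chosen so that $\lambda_{\nu_j}$ converges to a finite limit $\lambda^*$ and $\nu_j$ converges on cylinders to some $\mu\in\cM$.
\end{lemma}

\begin{proof}
Choose $t<D$ and $q$ with $P(f_{q,t})<\infty$. Then
\[\lambda_{\nu_j}\Big(\frac{h_{\nu_j}}{\lambda_{\nu_j}}-t\Big)\le P(f_{q,t})+o(1),\]
so $\lambda_{\nu_j}$ is bounded. Apply Lemma \ref{lem:compact} and pass to a further subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:general}]
The first assertion is contained in Proposition \ref{prop:upper}. Let $\gamma\in Z$. By Proposition \ref{prop:usc}(a), every $\mu\in\cM$ satisfies
\[s_\infty(\phi)\le d(\mu,\gamma)\le D .\]
In view of Proposition \ref{prop:lower}, we need one $\mu$ with $d(\mu,\gamma)\ge D$. If $D=s_\infty(\phi)$, any $\mu$ will do. Otherwise take $\mu$ from Lemma \ref{lem:limit}. Whenever $t\le D$ and $P(f_{q,t})<\infty$, Proposition \ref{prop:usc}(b) gives
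\[\cF_\mu(f_{q,t})\ge\lim_{j\to\infty}\Big(h_{\nu_j}+\int f_{q,t}\dd\nu_j\Big)=(D-t)\lambda^*\ge0 .\]
Therefore $d(\mu,\gamma)\ge D$.
\end{proof}

\begin{remark}
In \cite{Rus23} the set $Z$ is defined using all invariant probability measures which integrate the $\phi_i$. The two definitions agree. Indeed, for an ergodic such measure, Birkhoff's theorem and Proposition \ref{prop:upper} give $\int\phi\dd\mu\in Z$, and $Z$ is closed and convex.
\end{remark}

\section{Proof of Theorem \ref{theo:ratio}}\label{sec:ratio}

By Proposition \ref{prop:lower}, the dimension equals $D\ge s_\infty(\phi)$. We show that every ratio in the theorem is at most $D$, and that one of them equals $D$ when $D>s_\infty(\phi)$.

Let $\mu$ and $(m,\beta,h,\ell)$ satisfy the constraints, and let $\eta_j$ be a sequence realising $(m,\beta,h,\ell)$. Note that $\lambda_\mu+\ell\ge\chi$. Suppose that $P(f_{q,t})=-c<0$. By Proposition \ref{prop:usc}(a) and the definition of the pressure,
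\[h_\mu+h_{\eta_j}+\int f_{q,t}\dd(\mu+\eta_j)\le-c(|\mu|+|\eta_j|).\]
In the limit this reads $h_\mu+h-t(\lambda_\mu+\ell)\le-c$. So the ratio is less than $t$, and hence it is at most $D$.

Now suppose that $D>s_\infty(\phi)$. Take $\nu_j$, $\mu$ and $\lambda^*$ from Lemma \ref{lem:limit}, and put $h^*=D\lambda^*=\lim_jh_{\nu_j}$. For each $i$, one of the functions $C_i\psi\pm\phi_i$ is non-negative, and its integrals with respect to the $\nu_j$ are bounded. By Lemma \ref{lem:compact}, $\phi_i\in L^1(\mu)$.

We must show that what is lost in the limit is realised by measures which escape. Fix $k$ and consider the convex cone
\[K_k=\Big\{\Big(|\eta|,\Big(\int\phi_i\dd\eta\Big)_{i\le k},\ y,\ \lambda_\eta,\ \eta(B_k)\Big):\eta\in\cK,\ y\le h_\eta\Big\}\subset\R^{k+4}.\]
We claim that its closure contains the point
\[z_k=\Big(1-|\mu|,\Big(\gamma_i-\int\phi_i\dd\mu\Big)_{i\le k},\ h^*-h_\mu,\ \lambda^*-\lambda_\mu,\ 0\Big).\]
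If not, there is a linear functional
\[\Theta(m,\beta,y,\ell,u)=-pm+\langle q,\beta\rangle+\theta y-t\ell-Mu\]
with $\Theta\le0$ on $K_k$ and $\Theta(z_k)>0$. Necessarily $\theta\ge0$. Since $y-\ell\le0$ on $K_k$, we may add a small positive multiple of $y-\ell$ to $\Theta$ and rescale, so that $\theta=1$.

Put $g=\langle q,\phi\rangle-t\psi$. The inequality $\Theta\le0$ on $K_k$ gives $P(g-M1_{B_k})\le p$. Hence $P(g)<\infty$ and $P_\infty(g)\le p$. Proposition \ref{prop:usc}(b) now gives
\[h^*+\langle q,\gamma\rangle-t\lambda^*\le h_\mu+\int g\dd\mu+(1-|\mu|)p .\]
This says that $\Theta(z_k)\le0$, a contradiction. The claim follows.

Choose $\eta_k\in\cK$ corresponding to a point of $K_k$ within $1/k$ of $z_k$. The entropies $h_{\eta_k}\le\lambda_{\eta_k}$ are bounded, so along a subsequence they converge to some $h\ge h^*-h_\mu$. Since $\eta_k(B_k)\to0$, we obtain
\[\Big(1-|\mu|,\ \gamma-\int\phi\dd\mu,\ h,\ \lambda^*-\lambda_\mu\Big)\in\cB .\]
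The corresponding ratio is at least $h^*/\lambda^*=D$. This completes the proof.\qed

\begin{remark}\label{rem:sharp}
Let $T$ map each $I_a=(2^{-a},2^{1-a}]$ affinely onto $(0,1]$, and let $\mu$ be Lebesgue measure. Let $\phi_1=(-4)^a$ on $[a]$, and let $\phi_2,\phi_3,\dots$ list the indicators of all cylinders. Put $\gamma_1=0$ and $\gamma_i=\int\phi_i\dd\mu$ for $i\ge2$. Then $\gamma\in Z$, as one sees by mixing a truncation of $\mu$ with a small mass on a distant fixed point. The fixed points also show that $P(f_{q,t})=\infty$ whenever $q_1\ne0$. Thus $s_\infty(\phi)=0$ and $d(\mu,\gamma)=1$, so the dimension is $1$. However, the constraints in Theorem \ref{theo:ratio} force the measure to be $\mu$, which does not integrate $\phi_1$. So that formula fails here.
\end{remark}

\section{Proof of Theorem \ref{theo:transient}}\label{sec:transient}

\subsection{Necessity}

Part (a) is a standard application of Frostman's lemma. The domain is bounded because $\phi$ is. The set $S=\{(\gamma,x):x\in\Lambda_\cT(\gamma)\}$ is Borel, since $\Pi$ is continuous, and is injective outside a countable set. For $t<0$, the set of $\gamma$ with $\dim\Lambda_\cT(\gamma)>t$ is a projection of $S$, and so is analytic.

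Let $t\ge0$. By Frostman's lemma \cite[Theorem 8.8]{Mat95}, the section $S_\gamma$ has dimension greater than $t$ if and only if there are a rational $s>t$, an integer $C$ and a probability measure $\rho$ on $[0,1]$ such that $\rho(S_\gamma)=1$ and $\rho(J)\le C|J|^s$ for all open intervals $J$. These conditions define a Borel set of pairs $(\gamma,\rho)$, by \cite[Theorem 17.25]{Kec95}. Its projection is analytic.

\subsection{Construction of the map}

The idea for part (b) is that a transient orbit slowly reads a binary sequence. This sequence specifies a dimension, a value for the Birkhoff average, and a witness that the pair is permitted by $F$. The map depends only on the first of these.

For $x\in\{0,1\}^\N$ put
\[t(x)=\sum_{j\ge1}x_{3j}2^{-j}\in[0,1],\qquad g(x)=-1+2\sum_{j\ge1}x_{3j-1}2^{-j}\in[-1,1].\]
For a finite binary word $v$, put $t(v)=t(v00\dots)$ and $g(v)=g(v00\dots)$. Write $x|_k=x_1\dots x_k$.

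We define a directed graph. Its \emph{main vertices} are the pairs $(v,n)$ with $v\in\{0,1\}^k$, $k\ge0$ and $2^k\le n<2^{k+1}$. We call $n$ the \emph{level}. There are at most $n$ main vertices of level $n$. The root is $o=(\emptyset,1)$. The \emph{forward edges} leaving $(v,n)$ are as follows.
\begin{itemize}
\item If $n+1<2^{k+1}$, there are $1+\lfloor(n+1)t(v)\rfloor-\lfloor nt(v)\rfloor\in\{1,2\}$ parallel edges to $(v,n+1)$.
\item If $n+1=2^{k+1}$, there is one edge to each of $(v0,n+1)$ and $(v1,n+1)$.
\end{itemize}
Add a \emph{ladder} $\dots\to r_2\to r_1\to r_0=o$. Finally, join each $(v,n)$ to $r_{3n}$ by a \emph{private path} of $n$ edges, whose interior vertices are new. The graph is strongly connected. The first return loops at $o$ have lengths $5n-1$, $n\ge1$, so the graph is aperiodic.

Assign to each vertex $u$ a closed interval $J_u$. If $u$ is a main vertex of level $n$, its length is $cn^{-3}$. If $u$ is any other vertex, and the distance from $u$ to $o$ is $d$, its length is $c2^{-d}$. These lengths are summable, so for small $c$ the intervals can be placed disjointly in $[0,1]$.

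For each edge $e$ from $u$ to $u'$, choose a closed interval $I_e\subset J_u$ of length $|J_{u'}|/2$, and let $T$ map it onto $J_{u'}$ with slope $2$. If $u$ is not a main vertex, it has one outgoing edge and $I_e=J_u$. If $u$ is a main vertex of level $n$, the required lengths add up to at most
\[c(n+1)^{-3}+c2^{-4n}\le c(n+1)^{-3}+c(n+1)^{-4}<cn^{-3}.\]
So the $I_e$ can be chosen pairwise disjoint. The coding of $T$ is then the edge shift of the graph. It is topologically mixing, each symbol has at most three followers, and $\Pi$ is injective.

Every edge which is not a forward edge leads inevitably to $o$. Hence a sequence is transient exactly when it eventually uses only forward edges, and a recurrent sequence passes through $o$ infinitely often. An infinite forward path from $o$ passes through the vertices $(x|_k,n)$ for a unique $x\in\{0,1\}^\N$, its \emph{address}. Let $Y_x\subset[0,1]$ be the projection of the set of forward paths from $o$ with address $x$.

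\begin{lemma}\label{lem:address}
For every non-empty $X\subset\{0,1\}^\N$ we have $\dim\bigcup_{x\in X}Y_x=\sup_{x\in X}t(x)$.
\end{lemma}

\begin{proof}
Let $2^{a_n(x)}$ be the number of forward paths from $o$ to the vertex of level $n$ with address $x$. Telescoping within each dyadic block of levels gives
\[a_n(x)=\sum_{m<n}t\big(x|_{\lfloor\log_2m\rfloor}\big)+O(\log n),\]
uniformly in $x$. Since $t(x|_k)$ increases to $t(x)$, we have $a_n(x)\le nt(x)+O(\log n)$ and $a_n(x)/n\to t(x)$. The forward paths from $o$ to level $n$ correspond to disjoint intervals of length $\delta_n=c2^{1-n}n^{-3}$.

Put $s=\sup_Xt$. At most $n2^{ns+O(\log n)}$ of these intervals cover $\bigcup_{x\in X}Y_x$, which gives the upper bound. For the lower bound, fix $x$ and choose uniformly and independently among parallel edges. This defines a probability measure on $Y_x$. An interval of length $r\in(\delta_{n+1},\delta_n]$ meets at most three of the level $n$ intervals, so its measure is at most $3\cdot2^{-a_n(x)}=r^{t(x)+o(1)}$. The mass distribution principle gives $\dim Y_x\ge t(x)$.
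\end{proof}

\subsection{Construction of the function}

After rescaling we may assume that the domain of $F$ lies in $[-1,1]$. The set
\[A=\{(\gamma,t)\in[-1,1]\times[0,1]:t\le F(\gamma)\}\]
is analytic, because $t\le F(\gamma)$ holds if and only if $F(\gamma)>s$ for every rational $s<t$. Every analytic subset of a Polish space $Y$ is the projection of a $G_\delta$ subset of $Y\times\{0,1\}^\N$ \cite[Section 14.A]{Kec95}. Apply this to the preimage of $A$ in the space of the digits $x_{3j-1}$ and $x_{3j}$, using the digits $x_{3j-2}$ as the extra coordinate. We obtain a $G_\delta$ set $G\subset\{0,1\}^\N$ with
\begin{equation}\label{eqn:witness}
\{(g(x),t(x)):x\in G\}=A .
\end{equation}
Write $G=\bigcap_{j\ge0}O_j$, where the $O_j$ are open and decreasing and $O_0=\{0,1\}^\N$. For $v\in\{0,1\}^k$, let $m(v)$ be the largest $j\le k$ such that $O_j$ contains every extension of $v$. Then $m(x|_k)$ is non-decreasing in $k$, and it tends to infinity exactly when $x\in G$.

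On the forward edges leaving $(v,n)$, where $v\in\{0,1\}^k$, define
\[\phi=g(v)+(-1)^k2^{-m(v)} .\]
All forward paths from $o$ to $(v,n)$ have the same sum $\Phi(v,n)$, and $|\Phi(v,n)|\le2n$. Put $\phi=-\Phi(v,n)/n$ on each edge of the private path from $(v,n)$, and $\phi=0$ on the ladder. Then $|\phi|\le2$, and $\phi$ sums to zero along every loop at $o$. So the only possible Birkhoff limit on $\cR$ is $0$. By Poincar\'e recurrence and Birkhoff's theorem, $\int\phi\dd\mu=0$ for every invariant probability measure $\mu$. Also $\Lambda(\gamma)=\Lambda_\cT(\gamma)$ for $\gamma\ne0$.

Consider a forward path from $o$ with address $x$. If $x\in G$, the values of $\phi$ along it tend to $g(x)$, and so do the Birkhoff averages. If $x\notin G$, then $m(x|_k)$ is eventually equal to a constant $m$. The averages over the blocks $2^k\le n<2^{k+1}$ then approach $g(x)+2^{-m}$ and $g(x)-2^{-m}$ alternately, so the Birkhoff averages diverge.

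Every transient sequence shares a tail with a forward path from $o$. Hence $\Lambda_\cT(\gamma)$ contains the set
\[\bigcup\{Y_x:x\in G,\ g(x)=\gamma\},\]
and is a countable union of affine copies of subsets of it. By Lemma \ref{lem:address} and \eqref{eqn:witness}, $\Lambda_\cT(\gamma)$ is empty if $F(\gamma)=-\infty$, and has dimension $F(\gamma)$ otherwise. This proves Theorem \ref{theo:transient}.\qed

\section{Applications}\label{sec:app}

\subsection{Frequencies and functions vanishing at infinity}

We say that $g\in\cU$ \emph{vanishes at infinity} if $\sup_{[a]}|g|\to0$ as $a\to\infty$. For $\mu\in\cM$ put
\[d(\mu)=\inf\{t>s_\infty:\ h_\mu-t\lambda_\mu+(1-|\mu|)P_\infty(-t\psi)<0\}.\]

\begin{cor}\label{cor:vanish}
Let $T$ be arbitrary and suppose that every $\phi_i$ vanishes at infinity. For $\gamma\in Z$,
\[\dim\Lambda_\cR(\gamma)=\max\Big(\{s_\infty\}\cup\Big\{d(\mu):\mu\in\cM,\ \int\phi\dd\mu=\gamma\Big\}\Big).\]
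If $\gamma\ne0$, this is also $\dim\Lambda(\gamma)$.
\end{cor}

\begin{proof}
Suppose that $g$ vanishes at infinity. For each $\eps>0$ we have $|g|\le\eps+M1_{B_k}$ for some $M$ and $k$, and therefore $P_\infty(f+g)=P_\infty(f)$. So when $P(-t\psi)<\infty$,
\[\cF_\mu(f_{q,t})=h_\mu-t\lambda_\mu+(1-|\mu|)P_\infty(-t\psi)+\Big\langle q,\int\phi\dd\mu-\gamma\Big\rangle .\]
Thus $d(\mu,\gamma)$ equals $d(\mu)$ if $\int\phi\dd\mu=\gamma$, and equals $s_\infty$ otherwise. Apply Theorem \ref{theo:general}. On $\cT$ all the averages tend to $0$, which gives the last assertion.
\end{proof}

If $\psi-L$ also vanishes at infinity, then $s_\infty=0$ and $P_\infty(-t\psi)=\delta_\infty-tL$, and we recover \eqref{eqn:rush}. Taking $\phi_i=1_{[i]}$ gives the dimension of the digit frequency sets for an arbitrary map.

We may also let the $\phi_i$ list the indicators of all cylinders. For $\mu\in\cM$, the set of recurrent points in which every word $v$ has frequency $\mu[v]$ is then either empty or of dimension $d(\mu)$. When $|\mu|=1$ this is $\max\{s_\infty,h_\mu/\lambda_\mu\}$; compare \cite{FLM16} for the full shift. When $\mu=0$ it is the dimension of the set of recurrent points which escape on average.

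\subsection{When probability measures suffice}

If $t>s_\infty$, then $h_\eta\le t\lambda_\eta+|\eta|P(-t\psi)$ for all $\eta\in\cK$. It follows that
\begin{equation}\label{eqn:massless}
(0,\beta,h,\ell)\in\cB\quad\Longrightarrow\quad h\le s_\infty\ell .
\end{equation}

\begin{cor}
Formula \eqref{eqn:classical} holds for all sequences of bounded functions in $\cU$ and all $\gamma\in Z$ if and only if at least one of the following holds:

\emph{(i)} no sequence in $\cK_1$ with bounded Lyapunov exponents tends to zero on cylinders;

\emph{(ii)} $\dim\Pi(\cR)=s_\infty$.
\end{cor}

\begin{proof}
For bounded functions, Theorem \ref{theo:ratio} and the fact that $0\in\cB$ give the inequality $\ge$ in \eqref{eqn:classical}. Under (ii) the reverse inequality is trivial. Under (i), every point of $\cB$ has $m=0$, hence $\beta=0$, and the reverse inequality follows from \eqref{eqn:massless}.

Suppose that both conditions fail. Take $\nu_j\in\cK_1$ tending to zero on cylinders with $\lambda_{\nu_j}\le C$. Proposition \ref{prop:lower}, applied with $\phi=0$, gives $\nu\in\cK_1$ with $h_\nu/\lambda_\nu>s_\infty$. Let $\phi_i=1_{[i]}$ and $\gamma_i=(1-\eps)\nu[i]$. The measures $(1-\eps)\nu+\eps\nu_j$ show that $\gamma\in Z$ and, for small $\eps>0$,
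\[\dim\Lambda_\cR(\gamma)\ge\frac{(1-\eps)h_\nu}{(1-\eps)\lambda_\nu+\eps C}>s_\infty .\]
Since $\sum_i\gamma_i<1$, no probability measure has these integrals. So \eqref{eqn:classical} fails.
\end{proof}

\subsection{Unbounded functions}

\begin{cor}
Suppose that $\inf_{[a]}\psi\to\infty$, and that there is $c\in\R^\N$ with $\sup_{[a]}|\phi_i/\psi-c_i|\to0$ as $a\to\infty$ for each $i$. Let $\gamma\in Z$. If $c=0$, then \eqref{eqn:classical} holds. If $c\ne0$, then
\[\dim\Lambda_\cR(\gamma)=\sup\Big\{\frac{h_\mu+s_\infty\ell}{\lambda_\mu+\ell}:\mu\in\cM,\ |\mu|=1,\ \ell\ge0,\ \int\phi\dd\mu+\ell c=\gamma\Big\}.\]
\end{cor}

\begin{proof}
Each $|\phi_i|$ is bounded by a multiple of $\psi$, so Theorem \ref{theo:ratio} applies. If $c=0$, then $|\langle q,\phi\rangle|\le\eps\psi+O(1)$ for every $\eps>0$, so $s_\infty(\phi)=s_\infty$. If $c\ne0$, then $\langle q,\phi\rangle\le-\psi+O(1)$ for some $q$, so $s_\infty(\phi)=0$. The hypotheses and \eqref{eqn:massless} show that every point of $\cB$ has the form $(0,\ell c,h,\ell)$ with $h\le s_\infty\ell$.

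To see that $h=s_\infty\ell$ occurs, it suffices to find $\nu_j\in\cK_1$ with $\lambda_{\nu_j}\to\infty$ and $\liminf_j h_{\nu_j}/\lambda_{\nu_j}\ge s_\infty$, and to take $\eta_j=\ell\nu_j/\lambda_{\nu_j}$. If $s_\infty>0$, such measures exist because $P(-t\psi)=\infty$ for $t<s_\infty$. If $s_\infty=0$, we only need large exponents. Given $C$, choose $k$ with $\psi\ge C$ outside $B_k$. Take an excursion from $B_k$ through a symbol $a$, and close it up with a connecting word of length bounded in terms of $k$. For large $a$, the resulting periodic measure has exponent at least $C$.
\end{proof}

For example, consider the L\"uroth map, which has full affine branches on $I_a=(\frac1{a+1},\frac1a]$ and has $s_\infty=1/2$. Let $(p_a)$ be a probability vector with $\sum p_a\log a<\infty$, and let $\delta\ge0$. Consider the points whose digits have frequencies $p_a$ and for which the average logarithm of the digits is $\sum p_a\log a+\delta$. Here $c=(\frac12,0,0,\dots)$ and $\ell=2\delta$, and the entropy is maximised by the Bernoulli measure. By Remark \ref{rem:BI}, this set has dimension
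\[\frac{-\sum p_a\log p_a+\delta}{\sum p_a\log(a(a+1))+2\delta}.\]

\end{document}
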